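# One twist moves an arc: a short proof of the Huisman–Mangolte transitivity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisman and Mangolte proved that the automorphism group of a compact real rational surface, possibly with weighted blow-up singularities, acts transitively on tuples of disjoint curvilinear subschemes of given lengths in the nonsingular locus. We give a short proof. On a real quadric, a single explicit twist carries one such subscheme to another while fixing a prescribed finite subscheme. This treats the sphere and the torus together and uses no earlier transitivity theorem. An induction on the Euler characteristic reduces the general case to quadrics.

## 1. Introduction

Real algebraic varieties and regular maps are understood as in [BCR]: a regular function is locally a quotient of polynomials whose denominator does not vanish at the real points in question. We write $\operatorname{Aut}(X)$ for the group of biregular automorphisms of $X$.

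An **arc of length** $e\ge1$ on a surface $X$ is a closed subscheme $P\cong\operatorname{Spec}\mathbb R[s]/(s^e)$ supported at a nonsingular point. In suitable local parameters its ideal is $(x^e,y)$. Its blow-up $B_P(X)$, called a *weighted blow-up*, is given locally by
$$\mu x^e=\lambda y,\qquad(\lambda:\mu)\in\mathbb P^1(\mathbb R).$$
The exceptional curve is a circle. For $e\ge2$ it contains exactly one singular point of $B_P(X)$, at $(\lambda:\mu)=(0:1)$.

**Theorem** (Huisman–Mangolte [HM2, Theorems 1.1 and 1.5]). *Let $X$ be obtained from a nonsingular compact rational real algebraic surface by a finite, possibly empty, sequence of blow-ups of arcs. Let $(P_1,\dots,P_\ell)$ and $(Q_1,\dots,Q_\ell)$ each be a tuple of pairwise disjoint arcs on $X$, with $P_j$ and $Q_j$ of the same length. Then some $\varphi\in\operatorname{Aut}(X)$ satisfies $\varphi(P_j)=Q_j$ for all $j$.*

The centres of the blow-ups may lie on earlier exceptional curves. The statement thus covers both the nonsingular surfaces and the rational "Dantesque" surfaces of [HM2].

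### Previous work

For ordinary points, the theorem was proved on the torus by Biswas and Huisman [BH], and on all nonsingular compact rational surfaces by Huisman and Mangolte [HM1]. Blanc and Mangolte [BM] later treated ordinary points on geometrically rational surfaces. Kollár and Mangolte [KM] proved, using [HM1], that $\operatorname{Aut}(X)$ is dense in $\operatorname{Diff}(X)$ for nonsingular rational $X$. See [Ma] for a survey.

To my knowledge, the only proof of the full theorem is that of [HM2]. It starts from transitivity on points, brings all the arcs simultaneously to a normal form, separately on the torus and on the sphere, and lifts the resulting automorphisms to blow-ups.

### What is new

The new step is Lemma 1. We choose the twisting circles to fit two given arcs, so the arcs need no preparation and one twist takes the first to the second. The twist can be made to fix all the other data, so arcs can be moved one at a time. The reduction to quadrics is also shorter.

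| In [HM2] | Here |
|---|---|
| $n$-transitivity on points of the torus [BH] and of the sphere [HM1] | Not used; recovered as the case of length 1 |
| Separate normal forms on the torus and the sphere (§§2–3) | One general plane through two points |
| Hensel lifting and a valuation argument (Lemma 3.6) | Formula (2) |
| Two inductions on forests of infinitely near points ([HM1, Theorem 3.1] and §5) | One induction on the Euler characteristic |
| Identification of an intermediate surface by uniqueness of rational models, and a separate Klein bottle case (§5) | Not needed |

Several ideas are borrowed. Twists of the sphere, and the plan of lifting automorphisms to blow-ups, come from [HM1]. The elementary transformation in Lemma 2 is the one used in [HM2, Lemma 5.2], and we prove it here. Formula (2) is the Cayley transform. Moving one point while freezing the others is a familiar device for affine varieties; see [AFKKZ].

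### Classical results used

By a **quadric** we mean the nonempty zero set in $\mathbb P^3(\mathbb R)$ of a nondegenerate quadratic form. Up to isomorphism, the quadrics are $S^2$ and $\mathbb P^1(\mathbb R)\times\mathbb P^1(\mathbb R)\cong S^1\times S^1$. We use the following facts, which [HM2] also uses.

**(A) Comessatti's classification** ([Co]; in this form [Ma, Theorem 10], compare [BH, Theorem 3.1]). A nonsingular compact rational real algebraic surface is isomorphic to $S^1\times S^1$, or to a surface obtained from $S^2$ by successively blowing up points, possibly infinitely near.

**(B) Contractions** ([Ha, V.5]; see [Ko] for real surfaces). On a smooth projective surface over $\mathbb R$, a curve isomorphic to $\mathbb P^1_{\mathbb R}$ with self-intersection $-1$ is the exceptional curve of the blow-up of a real point on a smooth projective surface (Castelnuovo). A birational morphism from a smooth projective surface onto a normal one is determined up to isomorphism by the curves it contracts (Zariski's main theorem).

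We also use the formal properties of blow-ups. An automorphism preserving $Z$ lifts to $B_Z(X)$. Finite subschemes of $X$ missing $Z$ are identified with finite subschemes of $B_Z(X)$ missing the exceptional curves. For disjoint $Z$ and $Z'$ we have $B_{Z\cup Z'}(X)=B_{Z'}(B_Z(X))$.

## 2. One twist moves an arc

**Lemma 1.** *Let $P,Q$ be arcs of the same length $e$ at points $p,q$ of a quadric $M$, with $q$ not in the tangent plane at $p$. Let $Z\subset M$ be a finite subscheme missing $p$ and $q$. Then some automorphism of $M$ maps $P$ to $Q$ and restricts to the identity on $Z$.*

*Proof.* **Choice of a plane.** By hypothesis, $p$ and $q$ are non-orthogonal isotropic lines in $\mathbb R^4$, so they span a hyperbolic plane $H$. The line $L=\mathbb P(H)$ meets $M$ only at $p$ and $q$, and is tangent at neither.

The planes through $L$ are $\Pi=\mathbb P(H\oplus\mathbb Rv)$ with $0\ne v\in H^\perp$. All but finitely many satisfy these conditions:

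- $v$ is not isotropic;
- $\Pi$ misses $Z$;
- if $e\ge2$, then $\Pi$ contains neither the tangent line of $P$ nor that of $Q$.

Indeed, $H^\perp$ has at most two isotropic lines. A point off $L$, or a line other than $L$, lies in at most one plane through $L$.

Fix such a plane. Scale the quadratic form to take the value $1$ at $v$, and diagonalize it on $H$ and $H^\perp$, with $v=(0,0,1,0)$. We get coordinates in which
$$M=\{x_1^2+x_2^2=x_0^2+\varepsilon x_3^2\},\qquad\Pi=\{x_3=0\},\qquad\varepsilon=\pm1,$$
with $p=(1:1:0:0)$ and $q=(1:-1:0:0)$. Put
$$z=\frac{x_1+ix_2}{x_0},\qquad t=\frac{x_3}{x_0}.$$
The affine equation of $M$ is $z\bar z=1+\varepsilon t^2$. Since $x_0$ and $x_3$ have no common zero on $M$, the map $t\colon M\to\mathbb P^1(\mathbb R)$ is regular.

**Twists.** For every $f\in\mathbb R(t)$, the function
$$\rho_f=\frac{f+i}{f-i}$$
is a regular map from $\mathbb P^1(\mathbb R)$ to the unit circle of $\mathbb C$, equal to $1$ at the poles of $f$. Let $\tau_f\colon M\to M$ multiply $x_1+ix_2$ by $\rho_f(t)$ and leave $x_0,x_3$ unchanged. In affine coordinates,
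$$\tau_f(z,t)=(\rho_f(t)\,z,\ t).$$
This map is regular on all of $M$ and has inverse $\tau_{-f}$. It remains to choose $f$.

**Moving $P$ to $Q$.** By the choice of $\Pi$, the function $t$ generates the maximal ideals of the coordinate rings of $P$ and $Q$. It identifies both rings with $\mathbb R[t]/(t^e)$. Thus $P$ and $Q$ are graphs $z=\alpha(t)$ and $z=\beta(t)$, where $\alpha,\beta\in\mathbb C[t]/(t^e)$ satisfy
$$\alpha\bar\alpha=\beta\bar\beta=1+\varepsilon t^2,\qquad\alpha(0)=1,\qquad\beta(0)=-1.\tag{1}$$
Here the bar conjugates coefficients. The element $\beta-\alpha$ is a unit, so we may set
$$g=i\,\frac{\beta+\alpha}{\beta-\alpha}.\tag{2}$$
By (1), $(\beta+\alpha)(\bar\beta-\bar\alpha)=\alpha\bar\beta-\bar\alpha\beta$ is purely imaginary. Hence $g$ has real coefficients. Moreover $g-i=2i\alpha/(\beta-\alpha)$ is a unit, and
$$\frac{g+i}{g-i}=\frac\beta\alpha.$$
Therefore $\tau_f(P)=Q$ whenever $f$ is regular at $0$ and $f\equiv g\pmod{t^e}$.

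**Fixing $Z$.** Represent $g$ by a real polynomial of degree less than $e$. Choose $N\ge\max(e,\operatorname{length}Z)$ and put
$$f=g+t^N\Bigl(1+\sum_a\frac1{(t-a)^N}\Bigr),$$
where $a$ runs over the distinct finite values of $t$ on the support of $Z$. These values are nonzero because $\Pi$ misses $Z$. So $f\equiv g\pmod{t^e}$, and $f$ has a pole of order $N$ at each $a$ and at $\infty$.

At each point of $Z$, the function $1/f(t)$ therefore lies in the $N$-th power of the maximal ideal, and so it vanishes on $Z$. Hence $\rho_f=(1+i/f)/(1-i/f)$ equals $1$ on $Z$, and $\tau_f$ restricts to the identity there. ∎

## 3. Avoiding the exceptional curves

To apply Lemma 1, we must present $X$ as a blow-up of a quadric whose exceptional curves miss the given arcs. We first treat a single exceptional curve.

**Lemma 2.** *Let $P$ be an arc on a quadric $M$, and let $S$ be a finite set of nonsingular points of $B_P(M)$. Then $B_P(M)\cong B_{P'}(M')$, where $M'$ is a nonsingular compact rational surface and $P'$ is an arc whose exceptional curve misses $S$.*

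*Proof.* We first recall how a weighted blow-up is resolved. Let $V$ be a smooth projective surface over $\mathbb R$. Let $D=\{y=0\}$ be a smooth curve germ at a real point $p$, and let $P\subset D$ be the arc $(x^e,y)$. Blow up $e$ times, each time at the point of the strict transform of $D$ above $p$. This gives a surface $\widetilde V$ with a chain of exceptional curves $E_1,\dots,E_e$ of self-intersections $-2,\dots,-2,-1$.

$(*)$ *$B_P(V)$ is the normal surface obtained from $\widetilde V$ by contracting $E_1,\dots,E_{e-1}$.*

To see this, write $y=x^ky_k$ after $k$ blow-ups. The ideal of $P$ becomes $x^k(x^{e-k},y_k)$ in this chart and is locally principal elsewhere. It is thus invertible on $\widetilde V$, which gives a morphism $\widetilde V\to B_P(V)$ with $(\lambda:\mu)=(x^{e-k}:y_k)$. This morphism contracts $E_k=\{x=0\}$ exactly when $k<e$. Finally, $B_P(V)$ is normal, being locally a hypersurface with at most an isolated singularity.

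Now let $P\subset D$ be the given arc on $M$, of length $e$ and supported at $p$. Let $C$ be a general real plane section through $p$ of the projective quadric. It is a smooth conic, transverse to $D$, with $C^2=2$.

The strict transform of $C$ in $B_P(M)$ misses $S$. Indeed, $C$ avoids any given finite set of points other than $p$. Its strict transform meets the exceptional curve only at the singular point if $e\ge2$, and only at a general point if $e=1$.

Blow up two conjugate nonreal points of $C$. The resulting surface $V$ still has real locus $M$, and now $C^2=0$. On $\widetilde V$ we get a chain of curves isomorphic to $\mathbb P^1_{\mathbb R}$, with the self-intersections shown:
$$\underset{-1}{C}\;-\;\underset{-2}{E_1}\;-\;\cdots\;-\;\underset{-2}{E_{e-1}}\;-\;\underset{-1}{E_e}.$$
This chain is symmetric, so we can contract it from the other end. By (B), contracting $C,E_1,\dots,E_{e-1}$ in this order gives a smooth projective surface $V'$, rational over $\mathbb R$.

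Take a smooth real curve germ crossing $C$ transversally at a real point not on $E_1$. After each contraction it remains smooth and crosses the next curve of the chain transversally. Let $D'$ be its image in $V'$, and let $P'\subset D'$ be the arc of length $e$. Then $\widetilde V\to V'$ is the sequence of $e$ blow-ups along $D'$, with exceptional curves $E_{e-1},\dots,E_1,C$ in this order.

By $(*)$, both $B_P(V)$ and $B_{P'}(V')$ are normal surfaces obtained from $\widetilde V$ by contracting $E_1,\dots,E_{e-1}$. By (B) they are isomorphic. The exceptional curve of $P'$ is the image of $C$, which misses $S$. Take $M'=V'(\mathbb R)$. ∎

We will not need to know which surface $M'$ is.

**Proposition 3.** *Let $X$ be as in the Theorem, and let $S\subset X$ be a finite set of nonsingular points. Then $X\cong B_Z(M)$, where $M$ is a quadric and $Z$ is a finite disjoint union of arcs whose exceptional curves miss $S$.*

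*Proof.* By (A), the surfaces in the Theorem are exactly those obtained from a quadric by successive blow-ups of arcs. Each blow-up replaces a point by a circle, so it lowers the Euler characteristic $\chi$ by one. In particular $\chi(X)\le2$, and we argue by induction on $2-\chi(X)$.

If $X$ is a quadric, take $Z=\varnothing$. Otherwise $X=B_P(Y)$, where $Y$ is in the same class and $\chi(Y)>\chi(X)$. Apply the induction hypothesis to $Y$ and the finite set formed by the image of $S$ and the support of $P$. We obtain $Y=B_{Z_0}(M_0)$ with $M_0$ a quadric, and hence
$$X=B_{Z_0\cup P}(M_0)=B_{Z_0}\bigl(B_P(M_0)\bigr).$$
The exceptional curves of $Z_0$ miss $S$. So $S$ and $Z_0$ can be viewed as disjoint subschemes of the nonsingular locus of $B_P(M_0)$.

By Lemma 2, $B_P(M_0)=B_{P'}(M')$, where the exceptional curve of $P'$ misses $S$ and $Z_0$. Thus
$$X=B_{Z_0\cup P'}(M'),$$
and $S$, $Z_0$, $P'$ are pairwise disjoint in $M'$.

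The surface $M'$ is nonsingular, compact and rational, and $\chi(M')>\chi(X)$. The induction hypothesis gives $M'=B_{Z_1}(M)$, where $M$ is a quadric and the exceptional curves miss $S$, $Z_0$ and $P'$. Take $Z=Z_0\cup P'\cup Z_1$. ∎

## 4. Proof of the Theorem

Let $S$ be the set of supports of all the $P_j$ and $Q_j$. Write $X=B_Z(M)$ as in Proposition 3. The $P_j$ and $Q_j$ are then arcs on the quadric $M$, disjoint from $Z$.

Choose distinct points $r_1,\dots,r_\ell\in M$ outside $Z$ and outside the finitely many tangent planes at points of $S$. In particular $r_j\notin S$. Let $R_j$ be any arc at $r_j$ of the same length as $P_j$.

By Lemma 1, there is $\tau_j\in\operatorname{Aut}(M)$ that maps $P_j$ to $R_j$ and is the identity on
$$Z\cup R_1\cup\dots\cup R_{j-1}\cup P_{j+1}\cup\dots\cup P_\ell.$$
Then $\varphi_P=\tau_\ell\circ\dots\circ\tau_1$ maps each $P_j$ to $R_j$ and is the identity on $Z$. Construct $\varphi_Q$ in the same way from the $Q_j$.

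The automorphism $\varphi_Q^{-1}\circ\varphi_P$ maps each $P_j$ to $Q_j$ and preserves $Z$. It therefore lifts to the required automorphism of $X=B_Z(M)$. ∎

## 5. Remarks

**The nonsingular case needs even less.** By (A), a nonsingular $X$ other than the torus is obtained from $S^2$ by ordinary blow-ups. Within this class, the induction in Proposition 3 needs Lemma 2 only with $e=1$ and $M=M'=S^2$. That case is immediate, as observed in [HM1]. Stereographic projection identifies $B_p(S^2)$ with $\mathbb P^2(\mathbb R)$ and the exceptional curve with a line, and a projective transformation moves this line off $S$. So the resolution and contraction argument can be skipped for [HM2, Theorem 1.1].

**By-products.** The automorphism constructed in §4 is the lift of a product of $2\ell$ twists, whatever the lengths of the arcs. It can also be made the identity on any finite subscheme $W$ of the nonsingular locus that is disjoint from the $P_j$ and $Q_j$, curvilinear or not. To do so, add the support of $W$ to $S$, and add $W$ to the subscheme fixed by each twist. Finally, Proposition 3 recovers the structure theorems [HM2, Theorems 1.4 and 5.4].

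## References

Numbered statements in [BH], [HM1], [HM2] and [Ma] refer to the arXiv versions.

[AFKKZ] I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013), 767–823.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BH] I. Biswas, J. Huisman, *Rational real algebraic models of topological surfaces*, Doc. Math. 12 (2007), 549–567; arXiv:math/0701402.

[BM] J. Blanc, F. Mangolte, *Geometrically rational real conic bundles and very transitive actions*, Compos. Math. 147 (2011), 161–187; arXiv:0903.3101.

[Co] A. Comessatti, *Fondamenti per la geometria sopra le superficie razionali dal punto di vista reale*, Math. Ann. 73 (1912), 1–72.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HM1] J. Huisman, F. Mangolte, *The group of automorphisms of a real rational surface is $n$-transitive*, Bull. Lond. Math. Soc. 41 (2009), 563–568; arXiv:0708.3992.

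[HM2] J. Huisman, F. Mangolte, *Automorphisms of real rational surfaces and weighted blow-up singularities*, Manuscripta Math. 132 (2010), 1–17; arXiv:0804.3846.

[KM] J. Kollár, F. Mangolte, *Cremona transformations and diffeomorphisms of surfaces*, Adv. Math. 222 (2009), 44–61; arXiv:0809.3720.

[Ko] J. Kollár, *Real algebraic surfaces*, arXiv:alg-geom/9712003.

[Ma] F. Mangolte, *Real rational surfaces*, arXiv:1503.01248.
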